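# A Short Proof That Acyclic Decompositions of FC-CQs Can Be Found in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Freydenberger and Thompson showed that one can decide in polynomial time whether a conjunctive query over word equations and regular constraints can be decomposed into an acyclic query with binary word equations, and that such a decomposition can be constructed. We give a short proof of this theorem. Its central step is to delete the atom of the outermost concatenation from a join tree and to look at the branches that remain. This leads to a recurrence with three rules, which handles both a single word equation and the demands that the rest of the query places on it. As a by-product, the running time drops from $\mathcal O(|\varphi|^8)$ to $\mathcal O(|\varphi|^3)$.

## 1 Introduction

Information extraction treats a text as a source of relations, and so invites the use of methods from database theory. One such method is to restrict attention to acyclic conjunctive queries. This paper considers the problem of recognizing when a query over word equations can be brought into acyclic form.

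### 1.1 Background

**Logics Over Words.** The logic $\mathsf{FC}$ of Freydenberger and Peterfreund [5] has word equations as atoms, and its variables range over the factors of an input word. With regular constraints added, it provides a logical counterpart to the document spanners of Fagin, Kimelfeld, Reiss, and Vansummeren [4]. Its conjunctive queries, called FC-CQs and FC[REG]-CQs, are the main subject of Thompson's thesis [8].

**Conjunctive Queries.** Acyclic relational queries can be model checked in polynomial time [9], and their answers can be listed with polynomial delay [1]. In contrast, model checking is NP-complete for a single word equation [3]. Freydenberger and Thompson [6] therefore break long equations into equations $x\doteq y\cdot z$, whose relations have polynomial size. If the result is acyclic, the relational algorithms apply. The difficulty is that an equation can be broken up in exponentially many ways.

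### 1.2 Contributions of This Paper

We reprove the decomposition theorem of [8, Theorem 4.28], which is also the main result of [6]. In time $\mathcal O(|\varphi|^3)$, we find an acyclic decomposition of an FC[REG]-CQ $\varphi$ or determine that there is none (Theorem 4.3). The thesis also has results on undecidability and dynamic complexity; these are independent of this theorem and are not treated here.

**Section 3.** In [6, 8], acyclic bracketings are characterized through pruned concatenation trees and localized variables [8, Lemma 4.11]. The proof compares paths in two trees through three levels of case distinctions. Pairs of variables that must share an atom then require a second algorithm with its own correctness proof [8, Lemmas 4.26 and 4.27].

We replace the characterization with a direct argument at one node of the join tree (Lemma 3.2). The required pairs are absorbed into the test for whether two patterns share a variable (Lemma 3.4). Thus one recurrence, evaluated in one pass, does the work of both algorithms.

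**Section 4.** A single lemma reduces the problem for a query to separate problems for its atoms, and the main theorem follows. The only external result in the proof is the standard acyclicity test for hypergraphs.

### 1.3 Related Literature

The only earlier proof that we know of is the one in [6, 8], and we take our definitions from there. The alternatives in Lemma 3.2 are the cases tested by the subroutine $\mathsf{IsAcyclic}$ of [8, Theorem 4.12]; our contribution to that lemma is the proof. Lemma 4.2 condenses the criterion stated before [8, Theorem 4.28], and its proof uses the subtree and gluing arguments of [8, Lemmas 4.19, 4.20, and 4.24].

The idea behind Case 3 of Lemma 3.2 is the classical fact that acyclic hypergraphs are chordal and conformal [2], although we do not need to invoke it. We evaluate our recurrence in the manner of the Cocke–Younger–Kasami parser [10].

## 2 Preliminaries

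### 2.1 Join Trees

A *hypergraph* is a finite family of finite sets, whose elements are called *vertices*. A *join tree* is a tree with these sets as its nodes such that, for each vertex, the nodes containing it are connected. A hypergraph is *acyclic* if it has a join tree. It is enough to find a forest with this property, since its components can be linked arbitrarily. Acyclicity of a hypergraph can be decided in linear time [2, 7].

We use the two reduction rules of Graham, Yu, and Özsoyoğlu (see [2]).

**Observation 2.1.** *Whether a hypergraph is acyclic does not change if we delete a vertex that lies in only one set, or a set that is contained in another set.*

*Proof.* A vertex that lies in one set places no condition on the tree. Now let $e\subseteq f$. Given a join tree without $e$, attach $e$ to $f$. Given a join tree with $e$, the next node $g$ on the path from $e$ to $f$ contains $e\cap f=e$, so we can contract $e$ into $g$. ∎

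### 2.2 Conjunctive Queries for FC

Let $\Sigma$ be an alphabet of terminals, and let $\Xi$ be an infinite set of variables with a distinguished element $\mathfrak u$ that stands for the input word. An *FC[REG]-CQ* has the form
$$\varphi=\mathsf{Ans}(\vec x)\leftarrow\eta_1\wedge\dots\wedge\eta_m .$$
Each *atom* $\eta_i$ is a word equation $x\doteq\alpha$ with $x\in\Xi$ and $\alpha\in(\Sigma\cup\Xi)^*$, or a constraint $x\mathbin{\dot\in}\rho$ with a regular expression $\rho$. Variables range over the factors of the input word, and those outside $\vec x$ (other than $\mathfrak u$) are existentially quantified.

As in [8], we treat $\mathfrak u$ as a constant. Hence $\mathsf{vars}(\cdot)$ denotes the set of occurring variables other than $\mathfrak u$. The hypergraph of a query has one set $\mathsf{vars}(\eta)$ for each atom $\eta$, and a join tree for the query is a join tree for this hypergraph. Running times refer to the unit-cost RAM.

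**Normalization.** A query is *normalized* if each of its equations $x\doteq\alpha$ has $\alpha\in(\Xi\setminus\{x,\mathfrak u\})^+$. Decompositions are defined for normalized queries, so any other query is first rewritten as in [8]:

1. Replace each maximal block $v$ of terminals by a new variable $z$, and add $z\mathbin{\dot\in}v$. Treat an empty right-hand side in the same way, with $v=\varepsilon$.
2. Replace each equation $x\doteq\alpha_1x\alpha_2$ by $x\doteq z$ with $z$ new, and each remaining equation $x\doteq\alpha_1\mathfrak u\alpha_2$ by $\mathfrak u\doteq x$. In both cases, add $y\mathbin{\dot\in}\varepsilon$ for every $y$ occurring in $\alpha_1\alpha_2$.

The first step clearly preserves the meaning of the query, and the second does so by a comparison of lengths. The rewriting takes at most quadratic time, and the result has size $\mathcal O(|\varphi|)$. The normalization in [8] goes on to remove repeated right-hand sides. Our proof covers all normalized queries, so it applies with or without that step.

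### 2.3 Decompositions

From now on, a *pattern* is a non-empty word over $\Xi\setminus\{\mathfrak u\}$. A variable is a *bracketing* of itself. If $r$ and $s$ are bracketings of $\beta$ and $\gamma$, then $(r\cdot s)$ is a bracketing of $\beta\gamma$, with *children* $r$ and $s$. The *sub-bracketings* of $t$ are $t$ itself and the sub-bracketings of its children. Sub-bracketings that are equal as terms count as one object.

**Definition 2.2.** Let $x\doteq\alpha$ be an equation of a normalized query with $|\alpha|\ge3$, and let $t$ be a bracketing of $\alpha$. Put $z_t:=x$ and $z_y:=y$ for $y\in\mathsf{vars}(\alpha)$. Take a new variable $z_p$ for every other sub-bracketing $p$ of $t$. The *decomposition* given by $t$ is the conjunction of the equations
$$z_p\doteq z_r\cdot z_s\qquad\text{for all sub-bracketings }p=(r\cdot s)\text{ of }t.$$
The equation for $p=t$ is the *root atom*. A regular constraint, or an equation with $|\alpha|\le2$, is its own only decomposition.

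A *decomposition of a query* replaces each atom $\eta_i$ by a decomposition $\Psi_i$, where different atoms use disjoint sets of new variables. A decomposition is *acyclic* if it has a join tree. The query is *acyclic* if it has an acyclic decomposition, and *weakly acyclic* if it has a join tree as it stands.

Every decomposition is equivalent to the original query, since the value of each new variable is determined and is a factor of the value of $x$.

## 3 Acyclic Pattern Decomposition

This section deals with a single pattern. We first describe its acyclic bracketings, and then turn the description into an algorithm.

### 3.1 Characterizing Acyclic Bracketings

**Definition 3.1.** For a bracketing $p$, let $e(p)$ be the set consisting of $p$ and its children, if any. The hypergraph $H(t)$ consists of the sets $e(p)$ for all sub-bracketings $p$ of $t$. We call $t$ *acyclic* if $H(t)$ is acyclic.

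The hypergraph of the decomposition given by $t$ arises from $H(t)$ by renaming each $p$ to $z_p$, deleting the singletons $e(y)$ for variables $y$, and deleting the vertex $t$ if $z_t=\mathfrak u$. By Observation 2.1, the decomposition is acyclic if and only if $t$ is.

In the next lemma, the condition $\{r,s\}\subseteq e(q)$ says that $r=s$, or that one of $r,s$ is a child of the other.

**Lemma 3.2.** *A bracketing $t=(r\cdot s)$ is acyclic if and only if*

- *(a) $\{r,s\}\subseteq e(q)$ for some acyclic $q\in\{r,s\}$, or*
- *(b) $r$ and $s$ are acyclic and share no variable.*

*Proof.* Note that the vertex $t$ lies only in $e(t)=\{t,r,s\}$.

*Case 1: $\{r,s\}\subseteq e(q)$ for some $q\in\{r,s\}$.* Then $H(t)$ consists of $H(q)$ and $e(t)$. Delete the vertex $t$, and then the set $\{r,s\}$. By Observation 2.1, $t$ is acyclic if and only if $q$ is.

*Case 2: $r$ and $s$ share no variable.* Then $H(r)$ and $H(s)$ share no vertex. If both have join trees, we obtain one for $H(t)$ by linking $e(t)$ to $e(r)$ and to $e(s)$.

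Conversely, restrict a join tree for $H(t)$ to the sets of $H(r)$. The vertex $r$ lies in just one of these sets, and no other vertex of $H(r)$ occurs outside them. Hence the resulting forest shows that $r$ is acyclic. The same holds for $s$.

*Case 3: neither of the above.* We show that $H(t)$ has no join tree.

First, no set $e(p)$ with $p\ne t$ contains both $r$ and $s$. Indeed, as Case 1 fails, we would have $r\neq s$ and $p\notin\{r,s\}$. So $r$ and $s$ would be the two children of $p$, making $p$ as long as $t$.

Now suppose that there is a join tree. Delete $e(t)$ from it, and call the remaining components *branches*. If $r$ occurs in a branch, then it occurs in the node of that branch that was adjacent to $e(t)$, and likewise for $s$. Thus no branch contains both $r$ and $s$. Call a set *red* if $r$ occurs in its branch. Then $e(r)$ is red and $e(s)$ is not.

A red set is disjoint from every non-red set other than $e(t)$. This is because the two lie in different branches, so a common vertex would belong to $e(t)$ and hence be $r$ or $s$. But red sets do not contain $s$, and non-red sets do not contain $r$.

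As Case 2 fails, $r$ and $s$ share a variable $x$. Walk from $r$ down to $x$ and then up to $s$, moving to a child or a parent in each step. For consecutive $p,p'$ on this walk, the sets $e(p)$ and $e(p')$ intersect. Since $e(r)$ is red, all of these sets are red. This includes $e(s)$, a contradiction. ∎

### 3.2 Acyclic Pattern Algorithm

When an equation is part of a larger query, certain pairs of its variables will have to appear together in an atom. We include this requirement from the start.

**Definition 3.3.** Fix a set $C$ of two-element sets of variables.

- A bracketing $t$ *covers* a pair if some set of $H(t)$ contains it. We call $t$ *good* if it is acyclic and covers every pair of $C$ that is a subset of $\mathsf{vars}(t)$.
- A pattern is *good* if it has a good bracketing.
- A *cut* of a pattern $\alpha$ is a pair $(\beta,\gamma)$ of patterns with $\alpha=\beta\gamma$. It is *good* if there is a good bracketing $(r\cdot s)$ in which $r$ and $s$ are bracketings of $\beta$ and $\gamma$.
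- Two patterns, or two bracketings, are *independent* if $x\ne y$ and $\{x,y\}\notin C$ for every variable $x$ of the first and $y$ of the second.

Thus a pattern is good if and only if it is a single variable or has a good cut. For $C=\emptyset$, the good bracketings are just the acyclic ones.

**Lemma 3.4.** *A cut $(\beta,\gamma)$ is good if and only if one of the following rules applies:*

1. *$|\beta|=|\gamma|=1$.*
2. *$\beta$ and $\gamma$ are good, and they are equal or independent.*
3. *One of $\beta,\gamma$ has a good cut in which the other is one of the two parts.*

*Proof.* Let $t=(r\cdot s)$, where $r$ and $s$ are bracketings of $\beta$ and $\gamma$. If both are variables, then $t$ is acyclic and $e(t)$ contains all its variables, so $t$ is good.

Assume from now on that $|\beta\gamma|\ge3$. Then $e(t)$ contains at most one variable, so $t$ covers exactly the pairs that $r$ or $s$ covers. In situation (a) of Lemma 3.2, $t$ and $q$ therefore have the same variables and cover the same pairs. In situation (b), $t$ covers a pair within $\mathsf{vars}(r)$ if and only if $r$ does, likewise for $s$, and it covers no pair with one variable on each side. Hence $t$ is good if and only if

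- (a′) $\{r,s\}\subseteq e(q)$ for some good $q\in\{r,s\}$, or
- (b′) $r$ and $s$ are good and independent.

*Only if direction.* Choose $t$ to be good. Then (b′) gives rule 2, while (a′) gives rule 2 if $r=s$ and rule 3 otherwise.

*If direction.* If $\beta$ and $\gamma$ are good and independent, any good bracketings of them satisfy (b′). If they are good and equal, use the same good bracketing twice to satisfy (a′). For rule 3, suppose by symmetry that $\beta$ has a good bracketing $r$ with a child that is a bracketing of $\gamma$. Choosing this child as $s$ satisfies (a′). ∎

**Example 3.5.** Let $C=\emptyset$ and $\alpha=xyxzx$. The two parts of any cut are different and share $x$, so only rule 3 could apply. It leads from $(x,yxzx)$ to $(yxz,x)$ and from $(xyxz,x)$ to $(x,yxz)$. No rule applies to these two smaller cuts, or to the other two cuts of $\alpha$. Hence $\alpha$ has no acyclic bracketing, as shown in [8] by listing all fourteen.

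**Proposition 3.6.** *Given a pattern $\alpha$ of length $n$ and a set $C$ of pairs of its variables, we can find all good cuts of $\alpha$ in time $\mathcal O(n^3)$. Within the same time, we can construct a good bracketing for any chosen one of them.*

*Proof.* Write $\alpha[i,j]$ for the factor from position $i$ to position $j$, and $\alpha[i]$ for $\alpha[i,i]$. For all $i\le j<k$, in order of increasing $k-i$, use Lemma 3.4 to decide whether the cut $(\alpha[i,j],\alpha[j+1,k])$ is good. If it is, store the reason, and record it as a good cut of $\alpha[i,k]$.

*Correctness.* The rules refer only to shorter factors, which have already been processed. Following the stored reasons, the if direction of Lemma 3.4 builds a good bracketing with at most $n-1$ concatenations.

*Complexity.* There are $\mathcal O(n^3)$ cuts. Rule 3 has at most two candidates, since the shorter part must be a prefix or a suffix of the longer one. So each cut needs a constant number of look-ups, equality tests, and independence tests. Two precomputed tables make these tests take constant time.

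- For equality, let $\ell(a,b)$ be the length of the longest common prefix of $\alpha[a,n]$ and $\alpha[b,n]$. It is $1+\ell(a+1,b+1)$ if $a,b\le n$ and $\alpha[a]=\alpha[b]$, and $0$ otherwise.
- For independence, let $M(a,b)=1$ if $\alpha[a]=\alpha[b]$ or $\{\alpha[a],\alpha[b]\}\in C$, and let $M(a,b)=0$ otherwise. The two parts are independent exactly if $M$ sums to zero on $[i,j]\times[j+1,k]$. This sum is obtained from four two-dimensional prefix sums of $M$. ∎

## 4 FC-CQ Decomposition

We now pass from patterns to queries. Let $\varphi$ be a normalized query with atoms $\eta_1,\dots,\eta_m$, and write $V_i:=\mathsf{vars}(\eta_i)$.

**Definition 4.1.** A decomposition of $\eta_i$ is *suitable* if it is acyclic and, for every $j\ne i$, one of its atoms contains all of $V_i\cap V_j$.

Suitability does not depend on how the other atoms are decomposed. The following lemma therefore allows us to treat each atom separately.

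**Lemma 4.2.** *A decomposition $\Psi_1\wedge\dots\wedge\Psi_m$ of $\varphi$ is acyclic if and only if $\varphi$ is weakly acyclic and every $\Psi_i$ is suitable.*

*Proof.* *If direction.* In a join tree for $\varphi$, replace each node $\eta_i$ by a join tree $T_i$ for $\Psi_i$. Replace each edge $\{\eta_i,\eta_j\}$ by an edge between a node of $T_i$ and a node of $T_j$ that both contain $V_i\cap V_j$. The result is a tree.

A new variable occurs in only one $T_i$, so its occurrences are connected. For an original variable $x$, the atoms $\eta_i$ containing $x$ form a subtree of the join tree for $\varphi$. The occurrences of $x$ are connected within each corresponding $T_i$, and the edges between these trees have $x$ at both ends. Hence we have a join tree.

*Only if direction.* Let $T$ be a join tree for the decomposition. Consider an atom of $\Psi_i$ whose left-hand side is a new variable $z_p$. It shares $z_p$ with the atom of a parent of $p$. All nodes on the path between the two contain $z_p$, and so belong to $\Psi_i$. Repeating this step leads to the root atom. Hence the atoms of $\Psi_i$ form a subtree $T_i$ of $T$, which is a join tree for $\Psi_i$.

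Contracting each $T_i$ to a node keeps the occurrences of every variable connected, and so gives a join tree for $\varphi$. Finally, for $j\neq i$, all paths from $T_i$ to $T_j$ leave $T_i$ at the same node. This node contains every variable of $V_i\cap V_j$. ∎

The main result now follows.

**Theorem 4.3.** *Given an FC[REG]-CQ $\varphi$, we can decide in time $\mathcal O(|\varphi|^3)$ whether it is acyclic and, if it is, construct an acyclic decomposition.*

*Proof.* Normalize $\varphi$, and reject if it is not weakly acyclic. By Lemma 4.2, it remains to find a suitable decomposition of every atom, and to reject if some atom has none.

An atom that is its own decomposition is suitable. So let $\eta_i$ be $x\doteq\alpha$ with $|\alpha|\ge3$, and consider the decomposition given by a bracketing $t$ of $\alpha$. For each set $S=V_i\cap V_j$ with $j\ne i$, we ask when some atom of this decomposition contains $S$.

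- If $|S|\le1$, this always holds.
- If $|S|\ge3$, it never holds, since each atom has at most three variables and at least one of them is new. In this case we reject.
- If $S=\{x,y\}$ with $y\neq x$, it holds if and only if $y$ is a child of $t$, since $x$ occurs only in the root atom. Let $Y$ be the set of all such $y$.
- If $S$ is a pair within $\mathsf{vars}(\alpha)$, it holds if and only if $t$ covers $S$. Let $C$ be the set of all such pairs.

Thus $t$ gives a suitable decomposition if and only if $t$ is good for $C$ and every $y\in Y$ is a child of $t$. Such a bracketing exists if and only if $\alpha$ has a good cut $(\beta,\gamma)$ with $Y\subseteq\{\beta,\gamma\}$. Proposition 3.6 decides this and supplies $t$.

*Complexity.* Normalizing, testing weak acyclicity, and computing all sets $V_i\cap V_j$ take time $\mathcal O(|\varphi|^2)$. For a right-hand side of length $n$, we find $t$ in time $\mathcal O(n^3)$. Comparing its fewer than $2n$ subterms pairwise identifies the equal ones, and so yields the decomposition within the same bound. The lengths $n$ sum to $\mathcal O(|\varphi|)$, so the total time is $\mathcal O(|\varphi|^3)$. ∎

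**Example 4.4.** Consider the weakly acyclic query
$$\mathsf{Ans}()\leftarrow(x\doteq yzy)\wedge(v\doteq xy)\wedge(w\doteq yz).$$
For the first atom, we have $Y=\{y\}$ and $C=\{\{y,z\}\}$. The cut $(y,z)$ is good by rule 1, and so $(yz,y)$ is good by rule 3. The resulting decomposition has the following path as a join tree:
$$(v\doteq xy)\;-\;(x\doteq z'y)\;-\;(z'\doteq yz)\;-\;(w\doteq yz).$$

## 5 Conclusions

An acyclic bracketing grows in only two ways: by repeating itself or one of its children, or by joining a bracketing with which it shares no variable. The rest of the query only restricts these joins and the outermost cut. This is why one table of cuts for each equation decides acyclicity in cubic time.

Two questions remain. The first is whether a greedy choice of cuts can give a subcubic algorithm. The second concerns the $k$-ary decompositions of [8]. Case 3 of Lemma 3.2 relies on the root having only two children, and we do not know a comparably simple description of the acyclic bracketings for $k\ge3$.

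## References

[1] G. Bagan, A. Durand, and E. Grandjean. On acyclic conjunctive queries and constant delay enumeration. In *Proc. CSL*, 2007.

[2] C. Beeri, R. Fagin, D. Maier, and M. Yannakakis. On the desirability of acyclic database schemes. *Journal of the ACM*, 30(3):479–513, 1983.

[3] A. Ehrenfeucht and G. Rozenberg. Finding a homomorphism between two words is NP-complete. *Information Processing Letters*, 9(2):86–88, 1979.

[4] R. Fagin, B. Kimelfeld, F. Reiss, and S. Vansummeren. Document spanners: A formal approach to information extraction. *Journal of the ACM*, 62(2), 2015.

[5] D. D. Freydenberger and L. Peterfreund. The theory of concatenation over finite models. In *Proc. ICALP*, 2021.

[6] D. D. Freydenberger and S. M. Thompson. Splitting spanner atoms: A tool for acyclic core spanners. In *Proc. ICDT*, LIPIcs 220, pages 10:1–10:18, 2022. Full version: arXiv:2104.04758.

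[7] R. E. Tarjan and M. Yannakakis. Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs. *SIAM Journal on Computing*, 13(3):566–579, 1984.

[8] S. M. Thompson. *Conjunctive Queries for Logic-Based Information Extraction*. PhD thesis, Loughborough University, 2022. arXiv:2208.01298.

[9] M. Yannakakis. Algorithms for acyclic database schemes. In *Proc. VLDB*, 1981.

[10] D. H. Younger. Recognition and parsing of context-free languages in time $n^3$. *Information and Control*, 10(2):189–208, 1967.
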